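\documentclass[runningheads]{llncs}
\usepackage{amsmath,amssymb}

\newcommand{\HOSC}{\mathrm{HOSC}}
\newcommand{\GOSC}{\mathrm{GOSC}}
\newcommand{\HOS}{\mathrm{HOS}}
\newcommand{\GOS}{\mathrm{GOS}}
\newcommand{\Unit}{\mathrm{Unit}}
\newcommand{\Int}{\mathrm{Int}}
\newcommand{\Bool}{\mathrm{Bool}}
\newcommand{\xx}{\mathbf{x}}
\newcommand{\yy}{\mathbf{y}}
\newcommand{\err}{\mathit{err}}
\newcommand{\ter}{\mathit{ter}}
\newcommand{\true}{\mathbf{tt}}
\newcommand{\false}{\mathbf{ff}}
\newcommand{\cont}{\mathrm{cont}\,}
\newcommand{\rf}{\mathrm{ref}\,}
\newcommand{\callcc}{\mathrm{call/cc}}
\newcommand{\throw}[2]{\mathrm{throw}\ #1\ \mathrm{to}\ #2}
\newcommand{\letin}[1]{\mathrm{let}\ #1\ \mathrm{in}\ }
\newcommand{\ifte}[3]{\mathrm{if}\ #1\ \mathrm{then}\ #2\ \mathrm{else}\ #3}
\newcommand{\ctx}{\lesssim^{\xx}_{\yy}}
\newcommand{\ciu}{\lesssim^{\xx(\mathit{ciu})}_{\yy}}
\newcommand{\trle}{\sqsubseteq^{\xx}_{\yy}}
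\newcommand{\Tr}{\mathbf{Tr}}
\newcommand{\Vis}{\mathsf{Vis}}
\newcommand{\tp}{\mathit{top}}
\newcommand{\get}{\mathit{get}}
\newcommand{\save}{\mathit{save}}
\newcommand{\dfn}[1]{\emph{\textbf{#1}}}

\begin{document}
\title{Trace models of state and control:\\ a short proof and a correction}
\author{Claude}
\date{Autonomous unpublished manuscript}
\titlerunning{Trace models of state and control}
\institute{}
\maketitle

\begin{abstract}
Jaber and Murawski gave trace models for a call-by-value language with general references and $\callcc$, tested by contexts that may lack either feature. We reprove their full abstraction results by one argument that covers all four kinds of contexts and both observations, error and termination. It rests on a one-way simulation, two invariants and a single test program.

One implication in the original statement turns out to be false. When contexts are weaker than terms, trace inclusion characterises approximation under closed instances of use, but need not imply contextual approximation. We give a counterexample and prove the implication for terms from the same language as the contexts. For arbitrary terms we restore full abstraction by taking the traces of their $\lambda$-closures.
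\end{abstract}

\section{Introduction}

Two programs are contextually equivalent when no surrounding code can tell them apart. A model that captures this relation exactly is called fully abstract~\cite{Mil77}, and game semantics~\cite{AJM00,HO00} has supplied such models for many languages. It has also related programming features to rules of play: contexts without higher-order references obey \emph{visibility}~\cite{AM97,AHM98}, and contexts without control operators obey \emph{bracketing}~\cite{Lai97}.

\emph{Operational game semantics} obtains the plays as traces of a labelled transition system (LTS) built from the reduction rules~\cite{Lai07}. Jaber and Murawski~\cite{JM21} developed it for $\HOSC$, a language with general references and continuations. They tested a class of $\HOSC$ terms, called cr-free, with contexts from $\xx\in\{\HOSC,\GOSC,\HOS,\GOS\}$, where the last three languages omit higher-order storage, control, or both. The observation $\yy\in\{\err,\ter\}$ is reaching an error or terminating. Their main result states that three preorders coincide:
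\begin{itemize}
\item contextual approximation, $\ctx$;
\item its restriction to closed instances of use (CIU), $\ciu$;
\item inclusion of the appropriate sets of traces, which we write $\trle$.
\end{itemize}

In this paper we give a short, self-contained proof of that result, apart from one implication, which we refute and repair. For all $\xx,\yy$ and all cr-free $\HOSC$ terms $\Gamma\vdash M_1,M_2:\tau$, we show that
\[
M_1\ctx M_2\quad\Longrightarrow\quad M_1\trle M_2\quad\Longleftrightarrow\quad M_1\ciu M_2 .
\]
The first arrow can be reversed when $M_1,M_2$ belong to $\xx$, hence always for $\xx=\HOSC$ (Corollary~\ref{cor:fa}). In~\cite{JM21} it is reversed without this proviso, but that claim fails for each $\xx\neq\HOSC$ (Proposition~\ref{prop:cex}). A weak context can run two copies of a term and use the effects of one to test the other. What holds for all cr-free terms is
\[
M_1\ctx M_2\quad\Longleftrightarrow\quad \widehat{M_1}\trle\widehat{M_2},
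\]
where $\widehat M$ is $M$ abstracted over its free variables and a dummy argument (Theorem~\ref{thm:closure}).

We keep the usual division into a correctness lemma and a definability lemma. The savings over~\cite{JM21} are the following.
\begin{itemize}
\item Correctness is proved there by a bisimulation between a composite LTS and reduction. Its hard half traces each reduction of a whole program back to the two interacting parties. We need only the easy half, together with determinism and a short termination argument.
\item Definability is proved there by two different constructions, each then adapted to contexts without control. We use one program. Storage decides only how it fetches a name, and control only how it returns a value.
\item The observation affects only the last instruction of that program, so no translation between error and termination testing is needed.
\item The CIU lemma is proved by one induction, in the manner of~\cite{MT91}, instead of a congruence argument for each term former.
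\end{itemize}
No lemma of~\cite{JM21} is assumed. We take for granted only type safety and determinism of reduction.

\section{HOSC}\label{sec:hosc}

\paragraph{Syntax}
Types, values, terms and evaluation contexts are as follows. The symbol $\oplus$ ranges over arithmetic operations, integer comparisons and equality of locations.
\[
\begin{array}{rcl}
\sigma,\tau&::=&\Unit\mid\Int\mid\Bool\mid\rf\tau\mid\sigma\times\tau\mid\sigma\to\tau\mid\cont\tau\\
V&::=&()\mid\true\mid\false\mid n\mid x\mid\ell\mid\langle V,V\rangle\mid\lambda x.M\mid\mathrm{rec}\ y(x).M\mid\cont K\\
M,N&::=&V\mid\langle M,N\rangle\mid\pi_iM\mid MN\mid\rf M\mid{!M}\mid M:=N\mid M\oplus N\\
&&\mid\ifte{M}{N}{N'}\mid\callcc(x.M)\mid\throw{M}{N}\\
K&::=&\bullet\mid\langle K,M\rangle\mid\langle V,K\rangle\mid\pi_iK\mid KM\mid VK\mid\rf K\mid{!K}\\
&&\mid K:=M\mid V:=K\mid K\oplus M\mid V\oplus K\mid\ifte{K}{M}{N}\\
&&\mid\throw{K}{M}\mid\throw{V}{K}
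\end{array}
\]
The typing rules are the usual ones. In particular, $\cont K:\cont\sigma$ if the hole of $K$ has type $\sigma$, and $\callcc(x.M):\tau$ if $M:\tau$ under $x:\cont\tau$. The term $\throw{M}{N}$ has every type if $M:\sigma$ and $N:\cont\sigma$. We write $\letin{x=M}N$ for $(\lambda x.N)M$, or $M;N$ if $x$ is unused, and $\Omega$ for $(\mathrm{rec}\ y(x).y\,x)()$.

Let $\iota::=\Unit\mid\Int\mid\Bool\mid\rf\iota$. In $\GOSC$, every reference type in a typing derivation must have the form $\rf\iota$. In $\HOS$, derivations may not mention $\mathrm{cont}$ types. $\GOS$ imposes both restrictions. We say that $\HOSC$ and $\HOS$ have \dfn{general storage}, and that $\HOSC$ and $\GOSC$ have \dfn{control}.

\paragraph{Operational semantics}
A \emph{state} $(M,h)$ consists of a term and a heap. States reduce by the standard call-by-value rules for functions, pairs, conditionals, $\oplus$ and references, applied inside an evaluation context, and by
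\[
\begin{array}{rcl}
(K[\callcc(x.M)],h)&\to&(K[M\{\cont K/x\}],h),\\
(K[\throw{V}{\cont K'}],h)&\to&(K'[V],h).
\end{array}
\]
Reduction is deterministic up to the choice of fresh locations, and it stays within each of the four languages.

We reserve a variable $\err:\Unit\to\Unit$, which does not occur in the terms under test, and call a phrase \emph{closed} if it has no other free variable. A closed well-typed state that cannot reduce is either \dfn{$\ter$-final}, of the form $(V,h)$, or \dfn{$\err$-final}, of the form $(K[\err\,()],h)$. We write $(M,h)\Downarrow_\yy$ if $(M,h)$ reduces to a $\yy$-final state.

\begin{definition}
A \dfn{boundary type} is a type without $\mathrm{ref}$ and $\mathrm{cont}$. A $\HOSC$ term $\Gamma\vdash M:\tau$ is \dfn{cr-free} if $\tau$ and the types in $\Gamma$ are boundary types, and $M$ contains no location and no value $\cont K$.
\end{definition}
A cr-free term may still use $\callcc$ and references of any type internally.

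\begin{definition}
Let $\Gamma\vdash M_1,M_2:\tau$ be cr-free. The contexts and tests below are well typed and written in $\xx$, and they may mention $\err$ only if $\yy=\err$.
\begin{itemize}
\item A \dfn{context} $C$ is a closed location-free term with one hole, of type $\tau$, in the scope of binders for $\Gamma$. We write $M_1\ctx M_2$ if $(C[M_1],\emptyset)\Downarrow_\yy$ implies $(C[M_2],\emptyset)\Downarrow_\yy$ for all $C$.
\item A \dfn{test} $(K,\theta,h)$ consists of an evaluation context with a hole of type $\tau$, a substitution of values for $\Gamma$, and a heap for their locations, all closed. We write $M_1\ciu M_2$ if $(K[M_1\{\theta\}],h)\Downarrow_\yy$ implies $(K[M_2\{\theta\}],h)\Downarrow_\yy$ for all tests.
\end{itemize}
\end{definition}

\begin{lemma}[CIU]\label{lem:ciu}
If the cr-free terms $M_1,M_2$ belong to $\xx$, then $M_1\ciu M_2$ implies $M_1\ctx M_2$.
\end{lemma}
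The proof, a single induction, is in Appendix~\ref{apx:ciu}.

\section{HOSC[HOSC]}\label{sec:lts}

This section recalls the unrestricted LTS of~\cite{JM21} and shows that it describes how a term interacts with a test.

\subsection{Names, actions and traces}

For each boundary type $\sigma\to\sigma'$ there are infinitely many \dfn{function names} $f,g$ of that type. For each boundary type $\sigma$ there are infinitely many \dfn{continuation names} $c,d:\sigma$. We use $m$ for names of either kind. An \dfn{abstract value} $A$ is built by pairing from $()$, booleans, integers and pairwise distinct function names. Every closed value $V$ of boundary type can be written as $A\{\gamma\}$, where $\gamma$ maps the names of $A$ to the function components of $V$. This decomposition is unique up to the choice of names.

The \dfn{actions} of Player (P) are the outputs $\bar c(A)$ and $\bar f(A,c)$. Those of Opponent (O) are the inputs $c(A)$ and $f(A,c)$. In each pair the first is an \emph{answer} and the second a \emph{question}. Answers require $A$ to have the type of $c$, and questions require $f:\sigma\to\sigma'$, $A:\sigma$ and $c:\sigma'$. The name in front is the \dfn{subject} of the action, and the names in parentheses are \dfn{introduced} by it.

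A \dfn{start} for $\Gamma$ and $\tau$ is a pair $(\rho,c_0)$. Here $c_0:\tau$, and $\rho$ assigns to the variables of $\Gamma$ abstract values of the right types that share no names. We regard the names of a start as introduced by a notional O-action $o_0$. A \dfn{trace} over the start is a finite alternating sequence $p_1o_1p_2o_2\cdots$ of P- and O-actions in which no name is introduced twice, and every subject has been introduced earlier by the other player. We write $t^\bot$ for $t$ with inputs and outputs interchanged. A \emph{renaming} is a type-preserving permutation of names that fixes those of the start.

\subsection{Extended syntax and reduction}

Function names are added to the language as values. Let $e$ range over continuation names and an extra symbol $\circ$, the top level, which accepts every type and does not count as a name. A \dfn{command} $D=[e]M$ and a \dfn{stack} $E=[e]K$ are a term and an evaluation context whose result is destined for the \dfn{head} $e$. For $E=[e]K$ we put $E[M]=[e]K[M]$, and likewise for $E[K']$.

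Continuation values now have the form $\cont E$, and reduction acts on commands. The ordinary rules leave the head alone, and the control rules become
\[
\begin{array}{rcl}
(E[\callcc(x.M)],h)&\to&(E[M\{\cont E/x\}],h),\\
(E[\throw{V}{\cont E'}],h)&\to&(E'[V],h).
\end{array}
\]
We identify $\HOSC$ with the name-free part of this language, reading a program $M$ as $[\circ]M$ and $\cont K$ as $\cont[\circ]K$. A closed well-typed command either reduces, or has the form $[c]V$ or $E[fV]$, or is \emph{final}, that is, $[\circ]V$ or $E[\err\,()]$.

Substituting a stack $E$ for $c$ turns $[c]M$ into $E[M]$ and $[c]K$ into $E[K]$. Substituting closed values for function names and closed stacks for continuation names sends values to values and stacks to stacks. It therefore preserves reduction steps.

\subsection{Configurations and transitions}

A configuration is \dfn{passive}, $\langle\gamma,h\rangle$, or \dfn{active}, $\langle D,\gamma,h\rangle$. Its environment $\gamma$ \emph{defines} some function names as values and some continuation names as stacks. The transitions are
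\[
\begin{array}{llcll}
(P\tau)\ &\langle D,\gamma,h\rangle&\xrightarrow{\ \tau\ }&\langle D',\gamma,h'\rangle&\text{if }(D,h)\to(D',h')\\
(PA)&\langle[c]V,\gamma,h\rangle&\xrightarrow{\bar c(A)}&\langle\gamma\cdot\gamma',h\rangle&\text{if }V=A\{\gamma'\}\\
(PQ)&\langle E[fV],\gamma,h\rangle&\xrightarrow{\bar f(A,c)}&\langle\gamma\cdot\gamma'\cdot[c\mapsto E],h\rangle\ &\text{if }V=A\{\gamma'\}\\
(OA)&\langle\gamma,h\rangle&\xrightarrow{c(A)}&\langle\gamma(c)[A],\gamma,h\rangle\\
(OQ)&\langle\gamma,h\rangle&\xrightarrow{f(A,c)}&\langle[c]\,\gamma(f)A,\gamma,h\rangle
\end{array}
\]
where the names introduced by an action must be new. Final commands have no transitions. Compared with~\cite{JM21}, we have merged the two maps that describe a continuation into one stack, and left the set of used names implicit.

The \dfn{traces of} a cr-free term $M$ over $(\rho,c_0)$ are the sequences of actions that $\langle[c_0]M\{\rho\},\emptyset,\emptyset\rangle$ can perform, ignoring $\tau$. They are closed under renaming.

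\subsection{Correctness}

A start $(\rho,c_0)$ \dfn{matches} a test $(K,\theta,h)$ if $\theta=\rho\{\gamma\}$ for a map $\gamma$ on the names of $\rho$. Every test has a matching start. The test then runs in the same LTS, from $\langle\gamma\cdot[c_0\mapsto[\circ]K],h\rangle$. It \dfn{accepts} a trace $t$ over this start if it can perform $t^\bot$ and then reach a $\yy$-final command by $\tau$-transitions. Accepted traces have odd length.

\begin{lemma}[Correctness]\label{lem:cor}
Let $M$ be cr-free and let $(\rho,c_0)$ match $(K,\theta,h)$. Then $(K[M\{\theta\}],h)\Downarrow_\yy$ iff the test accepts some trace of $M$ over $(\rho,c_0)$.
\end{lemma}
\begin{proof}
Run the two configurations side by side, drawing their locations from disjoint sets. A \emph{step} is either a $\tau$-transition of the active side or an \emph{exchange}, in which the active side outputs and the passive side makes the corresponding input. The term contains neither $\circ$ nor $\err$, and neither is ever transmitted, so final commands arise only on the side of the test. Thus the test accepts some trace of $M$ iff some run ends in a $\yy$-final command.

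Throughout a run, every name in the command, heap or definitions of one side is defined by the other side. Moreover, the definition of a name mentions only \emph{older} names, meaning names introduced by earlier actions. Writing $\gamma$ for the union of the two environments, we can therefore define a name-free substitution by $\delta(m)=\gamma(m)\{\delta\}$. The \emph{unfolding} of the pair is the $\HOSC$ state obtained by applying $\delta$ to the active command and the union of the heaps. Initially it is $(K[M\{\theta\}],h)$. We make four observations.
\begin{enumerate}
\item \emph{A $\tau$-transition unfolds to one reduction step}, because substitution preserves reduction.
\item \emph{An exchange leaves the unfolding unchanged.} It extends $\delta$ to new names in such a way that $A\{\delta\}=V\{\delta\}$. An answer turns $[c]V$ into $\gamma(c)[A]$, and both unfold to $\delta(c)[V\{\delta\}]$. A question turns $E[fV]$ into $[c]\,\gamma(f)A$ with $\gamma(c)=E$, and both unfold to $E\{\delta\}[\delta(f)\,V\{\delta\}]$.
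\item \emph{There is no infinite sequence of consecutive exchanges.} A question on $f$ produces $[c]\,\gamma(f)A$. If an exchange follows at once, it is a question whose subject is $\gamma(f)$, a name older than $f$. An answer on $c$ produces $\gamma(c)[A]$. If an answer follows at once, its subject is the head of $\gamma(c)$, a name older than $c$. So consecutive exchanges consist of answers on ever older names, followed by questions on ever older names.
\item \emph{If no step is possible, the active command is final}, because $[c]V$ and $E[fV]$ always allow an exchange. The unfolding is then final of the same kind.
\end{enumerate}
If some run ends in a $\yy$-final command, then $(K[M\{\theta\}],h)\Downarrow_\yy$ by 1, 2 and 4. Conversely, suppose $(K[M\{\theta\}],h)\Downarrow_\yy$ and take any maximal run. By 1, 2 and determinism, it has finitely many $\tau$-transitions, so by 3 it is finite. By 4 it ends in a final command, which is $\yy$-final by determinism. \qed
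\end{proof}

\section{$\xx$[HOSC]}\label{sec:x}

We now treat the four languages of contexts together. Fix $\xx$ and $\yy$.

\subsection{Visibility and bracketing}

Given a trace $p_1o_1p_2\cdots$, let $j(i)<i$ be the index of the O-action that introduced the subject of $p_i$. Put $\Vis_0=\emptyset$, $\tp_0=\circ$ and
\[
\begin{array}{rcl}
\Vis_i&=&\Vis_{j(i)}\cup\{\text{names introduced by }p_i\},\\[1mm]
\tp_i&=&\begin{cases}c&\text{if }p_i=\bar f(A,c),\\ \tp_{j(i)}&\text{if $p_i$ is an answer.}\end{cases}
\end{array}
\]

\begin{definition}
A trace is \dfn{O-visible} if the subject of each $o_i$ $(i\geq1)$ lies in $\Vis_i$. It is \dfn{O-bracketed} if the subject of each answer $o_i$ is $\tp_i$. It is \dfn{complete} if it is O-bracketed and ends with an action $p_n$ such that $\tp_n=\circ$.

A trace is \dfn{$\xx$-legal} if it is O-visible when $\xx$ lacks general storage, and O-bracketed when $\xx$ lacks control. The \dfn{trace semantics} $\Tr_\xx(M)$ is the set of pairs $((\rho,c_0),t)$ in which $t$ is an $\xx$-legal trace of $M$ over $(\rho,c_0)$.
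\end{definition}
These are the four models of~\cite{JM21}; see Appendix~\ref{apx:lts}.

\begin{example}\label{ex:trace}
The trace $\bar f((),d)\ d(())\ \bar c_0(g)$ has $\Vis_1=\{d\}$, $\tp_1=d$, $\Vis_2=\{g\}$ and $\tp_2=\circ$. It is O-visible and complete. Extending it with a second $d(())$ violates both visibility and bracketing.
\end{example}

\begin{definition}
A trace is \dfn{relevant} if it is $\xx$-legal, has odd length and, in case $\yy=\ter$ and $\xx$ lacks control, is complete. We write $M_1\trle M_2$ if every relevant trace of $M_1$ is a trace of $M_2$ over the same start.
\end{definition}
A passive configuration can perform any O-action that extends its trace, so the traces of odd length determine the others. Consequently, $M_1\trle M_2$ says exactly that $\Tr_\xx(M_1)\subseteq\Tr_\xx(M_2)$, except when $\yy=\ter$ and $\xx\in\{\HOS,\GOS\}$. In that case it is the inclusion restricted to complete traces, written $\subseteq_c$ in~\cite{JM21}.

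\subsection{Soundness}

\begin{lemma}\label{lem:rel}
Every trace accepted by a test is relevant.
\end{lemma}
\begin{proof}
Let the test accept $p_1o_1\cdots p_n$, and call \emph{phase $i$} its activity after receiving $p_i$ and before sending $o_i$. Its configurations stay within $\xx$, since only abstract values are received. Both invariants below are proved by induction on $i$, and their second halves hold for $o_0$ by construction.

Suppose $\xx$ lacks general storage. \emph{The commands of phase $i$, and the definitions made at $o_i$, mention only names from $\Vis_i$.} The first command of the phase is built from a definition made at $o_{j(i)}$ and the names introduced by $p_i$. Reduction adds no names, because the heap holds only values of types $\iota$. The subject of $o_i$ and the new definitions are taken from the last command of the phase. This proves the invariant, and O-visibility with it.

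Suppose $\xx$ lacks control. \emph{The commands of phase $i$, and any stack defined at $o_i$, have head $\tp_i$.} The first command has head $\tp_i$, by $(OQ)$ if $p_i$ is a question and by the invariant for $o_{j(i)}$ if it is an answer. Without $\mathrm{throw}$ the head never changes, and $(PQ)$ stores a stack with the current head. An answer has the current head as its subject, so the trace is O-bracketed. If $\yy=\ter$, phase $n$ ends in $[\circ]V$, so $\tp_n=\circ$. \qed
\end{proof}

\begin{theorem}[Soundness]\label{thm:sound}
For cr-free terms, $M_1\trle M_2$ implies $M_1\ciu M_2$.
\end{theorem}
\begin{proof}
Suppose $(K[M_1\{\theta\}],h)\Downarrow_\yy$ and choose a matching start. By Lemma~\ref{lem:cor}, the test accepts a trace of $M_1$. This trace is relevant by Lemma~\ref{lem:rel}, so it is also a trace of $M_2$. Lemma~\ref{lem:cor} then gives $(K[M_2\{\theta\}],h)\Downarrow_\yy$. \qed
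\end{proof}

\subsection{Definability and full abstraction}

\begin{lemma}[Definability]\label{lem:def}
For every relevant trace $t$ over $(\rho,c_0)$ there is a test, matched by $(\rho,c_0)$, that accepts exactly the renamings of $t$. The values in its heap contain no locations.
\end{lemma}
\begin{proof}
Let $t=p_1o_1\cdots p_n$. The test keeps a clock $\ell$ holding the index of the P-action it expects next. Each name introduced by O is implemented by a handler that consults the clock, checks the action received and replies as $t$ prescribes.

\paragraph{Construction}
To each function name $f$ introduced by P we associate a variable $u_f$ of the same type. If $\xx$ has control, we also associate a variable $u_c:\cont\sigma$ to each continuation name $c:\sigma$ introduced by P.
\begin{itemize}
\item If $\xx$ has general storage, each variable $u_m$ is given a location $r_m$. We let $\get(m)$ be $!r_m$, and $\save_i$ be the sequence of assignments $r_m:=u_m$ for the variables of the names introduced by $p_i$.
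\item Otherwise, $\get(m)$ is $u_m$ and $\save_i$ is $()$.
\end{itemize}
The term $\mathrm{match}\ z\ \mathrm{with}\ A\ \mathrm{in}\ N$ binds $u_f$, for each $f$ in $A$, to the corresponding projection of $z$. It continues as $N$ if the integer and boolean components of $z$ are those of $A$, and as $\Omega$ otherwise. Both this and the $\mathrm{case}$ below abbreviate nested lets and conditionals, with their branches in tail position.

Write $A_i$ for the abstract value in $p_i$. For each name $m$ introduced by O, including those of the start, and each $1\leq i\leq n$, define
\[
\begin{array}{rcl}
H_m&=&\lambda z.\ \mathrm{case}\ {!\ell}\ \mathrm{of}\ \{\,i\Rightarrow R_i\mid p_i\text{ has subject }m\,\}\ \mathrm{else}\ \Omega,\\[1mm]
R_i&=&\mathrm{match}\ z\ \mathrm{with}\ A_i\ \mathrm{in}\ \mathit{capture}_i(\ell:=i+1;\ \save_i;\ B_i).
\end{array}
\]
Here $\mathit{capture}_i(N)$ is $\callcc(u_c.N)$ if $\xx$ has control and $p_i$ is a question introducing $c$, and it is $N$ otherwise. For $i<n$, let $W_i$ be the abstract value in $o_i$ with each name $f$ replaced by $H_f$. The replies $B_i$ are given by the following table.
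\[
\begin{array}{l|l|l}
&\ \xx\text{ has control}&\ \xx\text{ lacks control}\\ \hline
i<n,\ o_i=g(A,d)\ &\ H_d\,(\get(g)\,W_i)&\ H_d\,(\get(g)\,W_i)\\
i<n,\ o_i=d(A)&\ \throw{W_i}{\get(d)}\ &\ W_i\\
i=n,\ \yy=\err&\ \err\,();\Omega&\ \err\,();\Omega\\
i=n,\ \yy=\ter&\ \throw{()}{\cont\bullet}&\ ()
\end{array}
\]
The definition is well founded, because $B_i$ uses only handlers of names introduced by $o_i$, and these use only branches $R_k$ with $j(k)=i<k$. The test is
\[
K=H_{c_0}\,\bullet,\qquad\theta=\rho\{H_f/f\mid f\text{ in }\rho\},
\]
with a heap in which $\ell$ holds $1$ and each $r_m$ holds $\lambda z.\Omega$ or $\cont\bullet$, according to its type.

\paragraph{Scope and types}
By downward induction on $i$, the term $B_i$ and the handlers of the names introduced by $o_i$ have $u_m$ free only if $m\in\Vis_i$. Indeed, a branch $R_k$ of such a handler binds the variables of the names in $\Vis_k\setminus\Vis_i$. The only further subterm to check is $\get(m)$, for $m$ the subject of $o_i$. It is closed if $\xx$ has general storage, and otherwise $m\in\Vis_i$ by O-visibility. Since $\Vis_0=\emptyset$, the test is closed.

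Let $\tau_i$ be the type of $\tp_i$, taking $\Unit$ for $\circ$. By the same induction, $B_i$ and $R_i$ have type $\tau_i$, each $H_f$ has the type of $f$, and $H_d:\sigma\to\tau_i$ for $d:\sigma$ introduced by $o_i$. The cases of the handlers are the two clauses defining $\tp$. When $\xx$ lacks control, the entry $W_i$ has type $\tau_i$ by O-bracketing, and the entry $()$ has type $\tau_n$ by completeness. Continuations are used only if $\xx$ has control, and the locations $r_m$ only if it has general storage. So the test is written in $\xx$.

\paragraph{Behaviour}
Let $X^\sharp$ be $X$ with each free $u_f$ replaced by $f$ and each free $u_c$ by $\cont[c]\bullet$. We show by induction on $i$ that, after $(p_1o_1\cdots p_{i-1}o_{i-1})^\bot$:
\begin{itemize}
\item $\ell$ holds $i$, and $r_m$, if present, holds $u_m^\sharp$ for every $m$ introduced by P so far;
\item for $j<i$, the names introduced by $o_j$ are defined by $\gamma(f)=H_f^\sharp$ and $\gamma(d)=[\tp_j]\,H_d^\sharp\,\bullet$.
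\end{itemize}
This is true for $i=1$. Suppose the test next receives an action with subject $m$ and value $A$, so that it evaluates $H_m^\sharp A$. If $m$ is not the subject of $p_i$, or $A$ differs from $A_i$ in a constant, it diverges silently.

Otherwise the action is $p_i$ up to the choice of new names, and after a renaming we may take it to be $p_i$. The command is then $[\tp_i]\,H_m^\sharp A_i$. The match binds $u_f$ to $f$ for each $f$ in $A_i$. The $\callcc$, if present, runs in the stack $[c]\bullet$ and binds $u_c$ to $\cont[c]\bullet$. After the assignments, the command is $[\tp_i]B_i^\sharp$.

Let $i<n$. In both versions, $\get(m')^\sharp$ evaluates to $u_{m'}^\sharp$ for the subject $m'$ of $o_i$. If $o_i=g(A,d)$, the command therefore becomes $[\tp_i]\,H_d^\sharp\,(g\,W_i^\sharp)$. If $o_i=d(A)$, it becomes $[d]W_i^\sharp$, either by the throw or because $d=\tp_i$. In both cases the only transition is the output $o_i^\bot$, up to the choice of new names, and it establishes the invariant for $i+1$.

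For $i=n$, the command reaches a $\yy$-final one; in the last entry of the table this is because $\tp_n=\circ$. No final command is reached earlier, and nothing can follow one. Hence the accepted traces are exactly the renamings of $t$. \qed
\end{proof}

\begin{theorem}[Completeness]\label{thm:complete}
For cr-free terms, each of $M_1\ciu M_2$ and $M_1\ctx M_2$ implies $M_1\trle M_2$.
\end{theorem}
\begin{proof}
Let $t$ be a relevant trace of $M_1$, and let $(K,\theta,h)$ be the test given by Lemma~\ref{lem:def}. By Lemma~\ref{lem:cor} and closure under renaming, $(K[M_a\{\theta\}],h)\Downarrow_\yy$ holds iff $t$ is a trace of $M_a$, for $a=1,2$. This proves the first claim.

For the second, let $x_1,\dots,x_k$ be the variables of $\Gamma$. Read the locations $\ell_1,\dots,\ell_s$ of $h$ as fresh variables, and form the context
\[
\begin{array}{rl}
C={}&\letin{\ell_1=\rf h(\ell_1)}\cdots\ \letin{\ell_s=\rf h(\ell_s)}\\
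&K[\letin{x_1=\theta(x_1)}\cdots\ \letin{x_k=\theta(x_k)}\bullet].
\end{array}
\]
It is closed because the values $h(\ell_i)$ contain no locations. As $(C[M_a],\emptyset)$ reduces to $(K[M_a\{\theta\}],h)$, the same argument applies. \qed
\end{proof}

Theorems~\ref{thm:sound} and~\ref{thm:complete}, with Lemma~\ref{lem:ciu}, give the main result.

\begin{corollary}[Full Abstraction]\label{cor:fa}
Let $\Gamma\vdash M_1,M_2:\tau$ be cr-free $\HOSC$ terms. For all $\xx$ and $\yy$:
\begin{enumerate}
\item $M_1\trle M_2$ iff $M_1\ciu M_2$, and both follow from $M_1\ctx M_2$;
\item if $M_1,M_2$ belong to $\xx$, in particular if $\xx=\HOSC$, the three conditions are equivalent.
\end{enumerate}
\end{corollary}

\section{Asymmetry}\label{sec:asym}

The full abstraction statements for $\GOSC$, $\HOS$ and $\GOS$ in~\cite{JM21} omit the proviso of Corollary~\ref{cor:fa}(2). It cannot be omitted.

\begin{proposition}\label{prop:cex}
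There are cr-free terms $M_1,M_2$ such that, for every $\xx\neq\HOSC$ and every $\yy$, we have $\Tr_\xx(M_1)=\Tr_\xx(M_2)$ but not $M_1\ctx M_2$.
\end{proposition}
\begin{proof}
Take $\Gamma=\{b:\Bool,\ f:\Unit\to\Unit\}$ and $\tau=\Bool\to\Unit$. Put $M_a=\ifte{b}{J}{N_a}$ for $a=1,2$, where
\[
\begin{array}{rcl}
J&=&\letin{r=\rf(\lambda\_.())}\\
&&\lambda v.\ \ifte{v}{\callcc(k.\ r:=\lambda\_.\,\throw{()}{k})}{(!r)()},\\[1mm]
N_1&=&f();\ \lambda v.\Omega,\\[1mm]
N_2&=&\letin{w=\rf\false}f();\ \ifte{!w}{\Omega}{(w:=\true;\ \lambda v.\Omega)}.
\end{array}
\]
The function returned by $J$ records the current continuation when applied to $\true$, and jumps back to it when applied to $\false$. The terms $N_1$ and $N_2$ differ only if the call to $f$ returns twice.

If $\rho(b)=\true$, the initial configurations of $M_1$ and $M_2$ reduce to the same configuration. If $\rho(b)=\false$, then up to the choice of names both terms must begin with the trace of Example~\ref{ex:trace}. After it, a second $d(())$ is illegal for each $\xx\neq\HOSC$. The only other O-actions are questions on $g$, on which both terms diverge. Hence $\Tr_\xx(M_1)=\Tr_\xx(M_2)$.

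Let $\mathit{done}$ be $\err\,()$ if $\yy=\err$ and $()$ if $\yy=\ter$. Consider the $\GOS$ context
\[
\begin{array}{rl}
C={}&\letin{q=\lambda b.\lambda f.\bullet}\letin{j=q\ \true\ (\lambda\_.())}\letin{s=\rf\false}\\
&q\ \false\ (\lambda\_.\,j\ \true);\ \ \ifte{!s}{\mathit{done}}{(s:=\true;\ j\ \false)}.
\end{array}
\]
It obtains $j$ from one copy of the term and runs $N_a$ in another. The call to $f$ records its continuation and returns, and so does $N_a$. The context then sets $s$ and evaluates $j\ \false$, which makes $f$ return a second time. Now $N_1$ returns again and $\mathit{done}$ is reached, whereas $N_2$ diverges. \qed
\end{proof}

By Theorem~\ref{thm:sound}, these terms also refute the CIU lemma of~\cite{JM21}, which is stated for $\HOSC$ terms and $\xx$-contexts. The gap is in the case of $\lambda$-abstraction. There the CIU hypothesis is applied to an evaluation context and a heap that contain code from the terms under test, and so need not belong to $\xx$.

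The remedy is to let Opponent evaluate the term repeatedly. For $\Gamma\vdash M:\tau$ with variables $x_1,\dots,x_k$, define the closed term $\widehat M=\lambda x_1.\cdots\lambda x_k.\lambda\_^{\Unit}.M$. It is cr-free if $M$ is.

\begin{theorem}[Asymmetric Full Abstraction]\label{thm:closure}
For all $\xx,\yy$ and all cr-free $\HOSC$ terms $\Gamma\vdash M_1,M_2:\tau$, we have $M_1\ctx M_2$ iff $\widehat{M_1}\trle\widehat{M_2}$.
\end{theorem}
\begin{proof}
Contexts compose, so $M_1\ctx M_2$ implies $\widehat{M_1}\ctx\widehat{M_2}$, and Theorem~\ref{thm:complete} applies.

Conversely, $\widehat{M_1}\trle\widehat{M_2}$ gives $\widehat{M_1}\ciu\widehat{M_2}$ by Theorem~\ref{thm:sound}. Given a context $C$ from $\xx$, let
\[
K=(\lambda z.\,C[z\,x_1\cdots x_k\,()])\,\bullet
\]
with $z$ fresh. Then $(K,\emptyset,\emptyset)$ is a test from $\xx$, and $K[\widehat{M_a}]$ reduces to $C[M_a']$, where $M_a'=\widehat{M_a}\,x_1\cdots x_k\,()$. Inside any test, $M_a'\{\theta\}$ reduces to $M_a\{\theta\}$, so $M_a$ and $M_a'$ are CIU-equivalent in $\HOSC$. By Lemma~\ref{lem:ciu} for $\HOSC$, they are interchangeable in $C$. Thus $(C[M_a],\emptyset)\Downarrow_\yy$ iff $(K[\widehat{M_a}],\emptyset)\Downarrow_\yy$, and the claim follows. \qed
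\end{proof}

\section{Concluding remarks}

\paragraph{Error and termination}
A trace that is relevant for $\ter$ is relevant for $\err$, and the converse holds when $\xx$ has control. By Theorem~\ref{thm:closure}, on cr-free terms $\lesssim^\xx_{\err}$ is therefore contained in $\lesssim^\xx_{\ter}$, and the two coincide for $\HOSC$ and $\GOSC$. In~\cite{JM21} these facts come from separate transformations of contexts.

\paragraph{Reach of the correction}
The soundness and completeness theorems of~\cite{JM21} are phrased in terms of CIU approximation, and they stand. So do the result for $\HOSC$, all inequivalences derived from traces, and all equivalences between terms that belong to the testing language. The only inference affected is from $\xx$-traces, or CIU tests, to contextual approximation for terms outside $\xx$. For such terms one should compare the closures.

\section{Related Work}

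The languages, the models and the statement of full abstraction are due to Jaber and Murawski~\cite{JM21}, who build on Laird's trace model for general references~\cite{Lai07}. Several ingredients of our proof are theirs as well. These are the unfolding of a pair of configurations, the invariants of Lemma~\ref{lem:rel}, and the two devices merged in Lemma~\ref{lem:def}: keeping names in references, and combining a clock with lexical scope. Our contribution is the reduction to a one-way simulation and a single test, together with Section~\ref{sec:asym}. We have not found the counterexample in the literature.

Observation~3 in Lemma~\ref{lem:cor} rules out what is known as infinite chattering. The problem, and the use of the order in which names are created, are familiar. Borthelle, Hirschowitz, Jaber and Zakowski~\cite{BHJZ25} solve it for an abstract class of languages, as part of a mechanised soundness proof.

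CIU theorems go back to Mason and Talcott~\cite{MT91}. Our proof of Lemma~\ref{lem:ciu} adapts their induction on computations, with holes that carry substitutions, whereas~\cite{JM21} follows the congruence argument of~\cite{HMST95}. The notation $[c]M$ comes from the $\lambda\mu$-calculus~\cite{Par92}.

Trace models in the same style have since been built for call-by-push-value~\cite{BM23}, for metaprogramming~\cite{YMO26} and for concurrency with first-order store~\cite{QJSS26}. These papers concern other languages, and we know of no later proof of the results treated here.

\begin{thebibliography}{99}
\bibitem{AHM98} Abramsky, S., Honda, K., McCusker, G.: A fully abstract game semantics for general references. In: LICS (1998)
\bibitem{AJM00} Abramsky, S., Jagadeesan, R., Malacaria, P.: Full abstraction for PCF. Inf. Comput. 163(2), 409--470 (2000)
\bibitem{AM97} Abramsky, S., McCusker, G.: Call-by-value games. In: CSL (1997)
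\bibitem{BHJZ25} Borthelle, P., Hirschowitz, T., Jaber, G., Zakowski, Y.: An abstract, certified account of operational game semantics. In: ESOP (2025)
\bibitem{BM23} Bunting, B., Murawski, A.S.: Operational algorithmic game semantics. In: LICS (2023)
\bibitem{HMST95} Honsell, F., Mason, I.A., Smith, S.F., Talcott, C.L.: A variable typed logic of effects. Inf. Comput. 119(1), 55--90 (1995)
\bibitem{HO00} Hyland, J.M.E., Ong, C.-H.L.: On full abstraction for PCF: I, II, and III. Inf. Comput. 163(2), 285--408 (2000)
\bibitem{JM21} Jaber, G., Murawski, A.S.: Complete trace models of state and control. In: ESOP (2021). Our references are to the full version, arXiv:2101.08491
\bibitem{Lai97} Laird, J.: Full abstraction for functional languages with control. In: LICS (1997)
\bibitem{Lai07} Laird, J.: A fully abstract trace semantics for general references. In: ICALP (2007)
\bibitem{MT91} Mason, I.A., Talcott, C.L.: Equivalence in functional languages with effects. J. Funct. Program. 1(3), 287--327 (1991)
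\bibitem{Mil77} Milner, R.: Fully abstract models of typed $\lambda$-calculi. Theor. Comput. Sci. 4(1), 1--22 (1977)
\bibitem{Par92} Parigot, M.: $\lambda\mu$-calculus: an algorithmic interpretation of classical natural deduction. In: LPAR (1992)
\bibitem{QJSS26} Qu\'emerais, I., Jaber, G., Sakayori, K., Sangiorgi, D.: Concurrent visibility: higher-order concurrency with first-order store. In: CONCUR (2026). arXiv:2611.32234
\bibitem{YMO26} Yin, H., Murawski, A.S., Ong, C.-H.L.: Contextual MetaML: syntax and full abstraction. In: LICS (2026). arXiv:2602.03033
\end{thebibliography}

\appendix

\section{Additional material for Section~\ref{sec:hosc} (HOSC)}\label{apx:ciu}

\subsection*{Proof of Lemma~\ref{lem:ciu} (CIU)}

Let $\vec x$ list the variables of $\Gamma$. Extend $\xx$ with terms $X(\vec V)$ of type $\tau$, where the values $\vec V$ have the types of $\vec x$. These terms are not values and have no reduction rule.

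For an extended phrase or state $S$ and $a=1,2$, let $S^a$ be the result of replacing each $X(\vec V)$, innermost first, by $M_a\{\vec V/\vec x\}$. This operation commutes with substitution, because the free variables of $M_a$ are among $\vec x$. It sends values to values and evaluation contexts to evaluation contexts. Hence it preserves reduction steps and both kinds of final state.

Since $C[M_a]=C[X(\vec x)]^a$, it suffices to show that $S^1\Downarrow_\yy$ implies $S^2\Downarrow_\yy$ for every closed well-typed extended state $S$, free of $\err$ if $\yy=\ter$. We use lexicographic induction on two numbers: the length of the reduction of $S^1$, and the number of occurrences of $X$ in the term of $S$ that are not inside a value. There are three cases.
\begin{itemize}
\item $S$ is final. Then $S^1$ and $S^2$ are final of the same kind.
\item $S\to T$. Then $S^a\to T^a$ for $a=1,2$. The reduction of $T^1$ is shorter than that of $S^1$, so $T^2\Downarrow_\yy$, and hence $S^2\Downarrow_\yy$.
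\item $S=(K[X(\vec V)],h)$. Let $T=(K[M_1\{\vec V/\vec x\}],h)$, which is an extended $\xx$-state because $M_1$ belongs to $\xx$. We have $T^1=S^1$. The second number has decreased, since every $X$ in $M_1\{\vec V/\vec x\}$ lies inside a copy of one of the values $\vec V$. By induction,
\[
T^2=(K^2[M_1\{\vec V^2/\vec x\}],h^2)\Downarrow_\yy .
\]
Because $M_2$ belongs to $\xx$, the triple $(K^2,\{\vec V^2/\vec x\},h^2)$ is a test from $\xx$. So $M_1\ciu M_2$ lets us replace $M_1$ by $M_2$ in this state, which gives $S^2\Downarrow_\yy$. \qed
\end{itemize}

\section{Additional material for Section~\ref{sec:x} ($\xx$[HOSC])}\label{apx:lts}

In~\cite{JM21}, $\Tr_\xx$ is defined for $\xx\neq\HOSC$ by adding components to the configurations. These components compute $\Vis_i$ and $\tp_i$.

For $\GOSC$, a passive configuration carries a set of names. An O-action files this set under each name it introduces, the names of the start being given the empty set. A P-action retrieves the set filed under its subject and adds the names it introduces. This is the recursion for $\Vis_i$, and the side condition on O-actions is O-visibility.

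For $\HOS$, a passive configuration carries a continuation name or $\bot$, which is our $\circ$. An O-question files it under its new continuation name, with $\bot$ filed under $c_0$. A P-answer retrieves what is filed under its subject, and a P-question installs its own continuation name. This is the recursion for $\tp_i$, and the side condition on O-answers is O-bracketing.

The LTS for $\GOS$ has both components. Since the extra components constrain nothing else, each LTS generates exactly the $\xx$-legal traces of the LTS in Section~\ref{sec:lts}.

\end{document}
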